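\documentclass{amsart}
\usepackage{amssymb,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\tht}{\vartheta}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ii}{\mathrm i}
\newcommand{\EE}{\mathbb E}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Powered numbers]{Powered numbers: the full range of exponents\\ and a power saving}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The number of integers $n\le x$ whose square-free kernel is at most $n^\tht$ is evaluated asymptotically, uniformly in the whole range $0<\tht<1$. Two changes of phase are located. For fixed $\tht$ we obtain an error term that saves a power of $x$, and an asymptotic formula in short intervals.
\end{abstract}

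\maketitle

\section{Introduction}

Let $k(n)$ be the product of the primes dividing $n$. Mazur \cite{M} suggested the integers with $k(n)^l\le n$, which he called \emph{powered}, as a substitute for the $l$-th powers in diophantine problems. With $\tht=1/l$ their counting function is
\[ S_\tht(x)=\#\{n\le x\colon k(n)\le n^\tht\}. \]
We evaluate it for all $\tht\in(0,1)$, however $\tht$ may depend on $x$. Throughout,
\[ y=x^\tht,\qquad v=\log(x/y),\qquad R=\frac{\log y}{(\log\log x)^3}. \]

To describe what is known, put $\psi(m)=\prod_{p\mid m}(p+1)$ and
\[ F(v)=\frac6{\pi^2}\sum_{m\ge1}\frac{\min(1,e^v/m)}{\psi(m)},\qquad
\mathscr G(s)=\frac6{\pi^2}\sum_{m\ge1}\frac1{\psi(m)m^s},\qquad g=\log\mathscr G, \]
and let $\sigma_v>0$ be the solution of $g'(\sigma_v)=-v$. Robert and Tenenbaum \cite[Lemme 6.6, Th\'eor\`eme 8.6]{RT} showed that
\begin{equation}\label{RT}
\sigma_v\sim\sqrt{\frac2{v\log v}},\qquad
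F(v)\sim\frac{e^{v\sigma_v}\mathscr G(\sigma_v)}{\sigma_v\sqrt{2\pi g''(\sigma_v)}}\qquad(v\to\infty).
\end{equation}
For fixed $\tht$, Br\"udern and Robert \cite[Theorem 1]{BR} proved that
\begin{equation}\label{BR}
S_\tht(x)\sim yF(v)\sigma_v/\tht,
\end{equation}
with relative error $O(\sqrt{\log\log x/\log x})$. On the way they approximate $S_\tht(x)$ by
\begin{equation}\label{M1}
M_1(x)=\frac6{\pi^2}\sum_{m\ge1}\frac{\min(m^{\tht/(1-\tht)},x/m)}{\psi(m)},
\end{equation}
with relative error $O(\exp(-c\sqrt{\log x/\log\log x}))$. Tenenbaum \cite{T} has since derived \eqref{BR}, with some uniformity in $\tht$, from the estimates in \cite{RT} for
\[ N(x,y)=\#\{n\le x\colon k(n)\le y\}. \]
That function is evaluated in \cite{RT} for $y>\exp((\log\log x)^{3+\eps})$ by a saddle-point method in two variables.

We take the idea of a double saddle point from \cite{RT}. For $\re s>0$ and $\re w>1$ let
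\[ Z(s,w)=\sum_{n\ge1}\Big(\frac n{k(n)}\Big)^{-s}k(n)^{-w}=\prod_p\Big(1+\frac1{p^w(1-p^{-s})}\Big). \]
For real $s>0$ and $w>1$, the function $\log Z(s,w)+sv+w\log y$ is strictly convex, and it tends to infinity at the boundary and at infinity. It therefore has a unique minimum $(\alpha,\beta)$. This point is characterised by
\begin{equation}\label{saddle}
\sum_p\frac{q_p\log p}{p^\alpha-1}=v,\qquad \sum_pq_p\log p=\log y,\qquad\text{where }\ q_p=\frac1{1+p^\beta(1-p^{-\alpha})}.
\end{equation}
Let $\Delta$ be the Hessian determinant of $\log Z$ at $(\alpha,\beta)$, and put
\[ a=(1-\tht)\alpha+\tht\beta,\qquad b=\beta-\alpha,\qquad
\mathscr S=\frac{e^{\alpha v}y^\beta Z(\alpha,\beta)}{2\pi ab\sqrt\Delta}. \]
Finally, with $\Psi=\Gamma'/\Gamma$, let
\[ K(z)=\frac{\sqrt{2\pi\Psi'(z)}}{\Gamma(z)}\exp\big(z\Psi(z)-e^{\Psi(z)}\big)\qquad(z>0). \]
One has $K(0+)=\sqrt{2\pi}/e$ and, by Stirling's formula, $K(z)=1+O(1/z)$. In particular $K(z)\asymp1$.

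\begin{thm}\label{main}
There is a constant $c>0$ such that, whenever $v$ is sufficiently large and $R\ge1$, one has
\[ S_\tht(x)=K\Big(\frac{\beta-1}\alpha\Big)\mathscr S\,\Big(1+O\big(v^{-c}+(\log y)^{-c}+e^{-cR}\big)\Big). \]
The implied constant is absolute.
\end{thm}

The method shows exactly where \eqref{BR} stops being true. Let $\gamma$ be Euler's constant.

\begin{thm}\label{gumbel}
Put $\Xi=e^{-\gamma}y^{-\sigma_v}\sqrt{2v/\log v}$. As $v\to\infty$, uniformly for $0<\tht<1$,
\[ S_\tht(x)=\big(e^{-\Xi}+o(1)\big)\,yF(v)\sigma_v/\tht. \]
\end{thm}

Thus, as $v\to\infty$, the relation \eqref{BR} holds if and only if $\Xi\to0$. The change occurs at $\tht\sim(\log\log x)^{3/2}(8\log x)^{-1/2}$. It is the counterpart of the phase transition for $N(x,y)$ discovered in \cite{RT}. A second change takes place at the lower end of the range of Theorem \ref{main}.

\begin{thm}\label{theta}
Fix $0<R_0<R_1$, and put $\omega^*=\sum_pq_p$. As $x\to\infty$, uniformly for $R_0\le R\le R_1$, one has $(\beta-1)/\alpha\to\infty$, $\omega^*\sim\log y/\log\log y$ and
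\[ S_\tht(x)=\mathscr S\,\Big(\sum_{h\in\mathbb Z}e^{-2\pi^4Rh^2/3}\cos(2\pi h\omega^*)+o(1)\Big). \]
\end{thm}

Since $\omega^*$ is continuous in $\tht$, it takes integer values in each such range when $x$ is large. At these points the sum over $h$ exceeds $1$ by a positive constant. Hence the term $e^{-cR}$ in Theorem \ref{main} is best possible, apart from the value of $c$. The proofs of Theorems \ref{main} and \ref{theta} also apply to $N(x,y)$, with $\alpha$ in place of $a$. The range $\log y>(\log\log x)^{3+\eps}$ of \cite{RT} thereby becomes $R\to\infty$, and this is sharp.

It remains to treat the cases where $R\to0$ or $v$ is bounded. The next theorem covers both, with a wide overlap. Here $\omega(d)$ is the number of primes dividing $d$.

\begin{thm}\label{ends}
{\rm(a)} As $x\to\infty$, uniformly for $0<\tht\le(\log x)^{-3/4}$,
\[ S_\tht(x)=(1+o(1))\sum_{1<d\le y}\mu(d)^2\,\frac{(\log x)^{\omega(d)}-(\tht^{-1}\log d)^{\omega(d)}}{\omega(d)!\,\prod_{p\mid d}\log p}+O(1). \]
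{\rm(b)} Uniformly for $0<\tht<1$ one has $M_1(x)\gg y$ and $S_\tht(x)=M_1(x)+O_\eps(x^{1/2+\eps})$.
\end{thm}

Part (b) is implicit in the argument of \cite[Section 2]{BR}, and is included to complete the range. It saves a power of $x$ when $\tht>\frac12$. To do so for every fixed $\tht$, we introduce further main terms. For $j\ge1$ and $0<\re s\le1/(2j)$ put
\[ G_j(s)=\prod_{i=1}^{j-1}\zeta(1-is)\ \prod_p\bigg(\Big(1+\frac{p^{js-1}}{p^s-1}\Big)\prod_{i=0}^{j-1}(1-p^{is-1})\bigg). \]
(The letter $i$ is an index; the imaginary unit is $\ii$.) If $j\tht\ne1$, let
\begin{equation}\label{Mj}
M_j(x)=\frac1{2\pi\ii}\int_{\sigma+\ii\mathbb R}\frac{G_j(s)\,x^{\tht+(1-j\tht)s}}{(1-js)(\tht+(1-j\tht)s)}\dd s\qquad\Big(0<\sigma\le\frac1{2j^2}\Big).
\end{equation}
We shall see that the integral converges absolutely and is independent of $\sigma$. One has $G_1=\mathscr G$, and termwise integration recovers \eqref{M1}.

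\begin{thm}\label{power}
Fix $0<\tht<1$ and an integer $J\ge\lfloor1/\tht\rfloor$. Put
\[ \lambda=\min\Big(\frac1{2J},\frac4{J(J+1)}\Big),\qquad \eta=\big((J+1)\tht-1\big)\lambda. \]
Then $\eta>0$, and for every $\eps>0$,
\[ S_\tht(x)=\sum_{j=1}^JM_j(x)+O(x^{\tht-\eta+\eps}). \]
If $l=1/\tht$ is an integer, then $M_l(x)$ stands for $C_lx^\tht$, with a constant $C_l$ depending only on $l$.
\end{thm}

For example, $S_{1/2}(x)=M_1(x)+C_2x^{1/2}+O(x^{3/8+\eps})$. For $\tht\ge\frac14$ the choice $J=7$ gives the error $O(x^{(6\tht+1)/14+\eps})$. For $\tht\le\frac14$ the choice $J=\lceil2/\tht\rceil-1$ gives $O(x^{\tht-\tht^2})$. We do not claim that these exponents are optimal.

Our last result is a local estimate.

\begin{thm}\label{short}
Let $\tht$, $\eta$ and $\eps$ be as in Theorem \ref{power}. If $h\ge x^{1-\eta+\eps}$ and $h=o(x)$, then
\[ S_\tht(x+h)-S_\tht(x)\sim\tht hS_\tht(x)/x. \]
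\end{thm}

The local estimate in \cite[Theorem 2]{BR} gives this when $h/x$ is of larger order than $\sqrt{\log\log x/\log x}$. For other results on powered numbers in short intervals, see Chan \cite{C}.

\section{Proof of Theorem \ref{main}}

The letter $c$ denotes a positive constant, not always the same. We use the prime number theorem with its classical error term, the Brun--Titchmarsh inequality, and Ingham's theorem \cite{In} in the form
\begin{equation}\label{ingham}
\pi(u+h)-\pi(u)\sim h/\log u\qquad(u^{0.63}\le h\le u,\ u\to\infty).
\end{equation}

We begin by smoothing. Let $U$ be a sum of $r\ge1$ independent random variables, each uniform on $[0,1/T]$. Then $\kappa(s)=\EE e^{sU}=(T(e^{s/T}-1)/s)^r$ satisfies, with absolute constants,
\begin{equation}\label{kappa}
\kappa(s)\ll\min\big(1,(2T/|s|)^r\big),\qquad \kappa(s)=1+O(r|s|/T)\qquad(|\re s|\le T/r).
\end{equation}
For $\sigma>0$, the probability that $u\pm U\ge0$ is
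\[ \mathbf 1^\pm(u)=\frac1{2\pi\ii}\int_{\sigma+\ii\mathbb R}\kappa(\pm s)e^{us}\frac{\dd s}s. \]
Put $S^\pm=\sum_n\mathbf 1^\pm(\log(x/n))\,\mathbf 1^\pm(\log(n^\tht/k(n)))$, so that $S^-\le S_\tht(x)\le S^+$. The substitution $A=(1-\tht)s+\tht w$, $B=w-s$ has determinant $1$, and gives
\begin{equation}\label{perron}
S^\pm=\frac1{(2\pi\ii)^2}\iint Z(s,w)e^{sv}y^w\,\frac{\kappa(\pm A)\kappa(\pm B)}{AB}\dd s\dd w
\end{equation}
along any vertical lines with $\re s>0$ and $\re w>\max(1,\re s)$. For $N(x,y)$ the same formula holds with $A=s$, and this is the only change needed to treat that function.

With the next section in mind, we allow the abscissae $\re s=\alpha$ and $\re w=\beta$ to be of either of two kinds.
\begin{itemize}
\item[(I)] They solve \eqref{saddle}, $v$ is large, and $R\ge R_0$ for a fixed $R_0>0$.
\item[(II)] $\alpha$ is small and $1<\beta\le1+\alpha$. If $\beta<1+\alpha$, the second equation in \eqref{saddle} holds.
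\end{itemize}
In both cases $q_p,a,b,\Delta$ are defined as before. Since $(p^\alpha-1)(1-p^{-\alpha})\ge(\alpha\log p)^2$, the first equation in \eqref{saddle} gives $\alpha\ll v^{-1/2}$. So $\alpha$ is small in case (I) as well. Define $P>1$ by $P^\beta(1-P^{-\alpha})=1$, and put
\begin{gather*}
L=\log P,\qquad \delta=\beta-1,\qquad z=\delta/\alpha,\\
\rho_p=p^\beta(1-p^{-\alpha}),\qquad \varpi_p=q_p(1-q_p),\qquad u_p=\beta\log(p/P).
\end{gather*}
Then $P\le1/\alpha$ and $P^\beta\alpha L\sim1$ as $\alpha\to0$. For $p\le P$ we have $\rho_p\le e^{u_p}$ and $q_p\ge\frac12$. For $p>P$ we have $e^{u_p}\le\rho_p\le e^{u_p}(\log p)/L$. Hence
\begin{equation}\label{fermi}
\varpi_p\le|q_p-\mathbf 1_{p\le P}|\le e^{-|u_p|}.
\end{equation}

If $\beta\le2$, then $P\ge\alpha^{-1/3}$. If $\beta>2$, we are in case (I), and \eqref{saddle} and \eqref{fermi} give $P\asymp\log y$. The term $p=2$ in \eqref{saddle} then shows that $1/\alpha\ll v$. In all cases, therefore, $P$ is large and
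\begin{equation}\label{size}
\beta L\sim\log(1/\alpha)\ll P^{1/3};\qquad\text{also }\ P/(\beta L)^3\gg R\ \text{ if }\beta>2.
\end{equation}
In case (I) we have $P^{-1}\ll v^{-1/6}+(\log y)^{-1}$, so a relative error $O(P^{-c})$ is admissible.

Take $r=\lceil P^{2/5}\rceil$ and $T=P^{4/5}$. With $s=\alpha+\ii t$ and $w=\beta+\ii\tau$, formula \eqref{perron} reads
\begin{equation}\label{I}
S^\pm=\frac{e^{\alpha v}y^\beta Z(\alpha,\beta)}{4\pi^2ab}I^\pm,\qquad I^\pm=\iint_{\mathbb R^2}\varphi\Upsilon\dd t\dd\tau,
\end{equation}
where
\[ \varphi(t,\tau)=e^{\ii tv}y^{\ii\tau}\frac{Z(s,w)}{Z(\alpha,\beta)},\qquad \Upsilon(t,\tau)=\frac{ab}{AB}\kappa(\pm A)\kappa(\pm B). \]
Since $\max(|A|,|B|)\ge\frac12\max(|t|,|\tau|)$, we see from \eqref{kappa} and \eqref{size} that
\begin{equation}\label{ups}
\Upsilon\ll\min\Big(1,\frac{4T}{\max(|t|,|\tau|)}\Big)^r,\qquad \Upsilon=1+O\Big(P^{-1/15}+\frac{|t|}\alpha+|\tau|\Big).
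\end{equation}

As usual, $\varphi$ is a characteristic function. Take independent random variables $\epsilon_p\in\{0,1\}$ and $\nu_p\in\{0,1,2,\dots\}$, where $\epsilon_p=1$ has probability $q_p$ and $\nu_p=j$ has probability $(1-p^{-\alpha})p^{-j\alpha}$. Put
\[ X=\sum_p\epsilon_p\nu_p\log p-v,\qquad Y=\sum_p\epsilon_p\log p-\log y. \]
Then $\varphi=\EE e^{-\ii tX-\ii\tau Y}$, and the equations \eqref{saddle} say that $\EE X=\EE Y=0$. The covariance matrix of $(X,Y)$ has determinant $\Delta$. We write
\[ V_1=\Var X,\qquad V_2=\Var Y=\sum_p\varpi_p(\log p)^2,\qquad N_0=\sum_{p\le e^{1/\alpha}}q_p. \]

\begin{lemma}\label{moments}
One has $P/L\ll N_0\ll1/\alpha$ and $V_1\asymp N_0/\alpha^2$. For $j=2,3$,
\[ \sum_pq_p\EE(\nu_p\log p)^j\ll\frac{N_0}{\alpha^j},\quad\text{and if $\delta\ge\alpha$,}\quad
\sum_p\varpi_p(\log p)^j\ll\frac{PL}\delta\Big(L+\frac1\delta\Big)^{j-2}. \]
\end{lemma}

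\begin{proof}
The primes $p\le P$ give $N_0\gg P/L$. For $p\le e^{1/\alpha}$ we have $q_p\ll1/(\alpha p\log p)$, $\EE(\nu_p\log p)^j\ll\alpha^{-j}$ and $\Var(\epsilon_p\nu_p\log p)\gg q_p\alpha^{-2}$. For larger $p$ we have $q_p\EE(\nu_p\log p)^j\ll p^{-1-\alpha}(\log p)^j$, and these terms sum to $O(\alpha^{-j})$. This proves all but the last assertion.

If $\beta>2$, split the primes $p>\sqrt P$ according to the integer part of $u_p$ and apply the Brun--Titchmarsh inequality. The smaller primes contribute $O(1)$, and so
\begin{equation}\label{BT}
\sum_pe^{-|u_p|}(1+|u_p|)^3\ll\frac P{\beta L}.
\end{equation}
As $\log p\le L(1+|u_p|)$, the assertion follows from \eqref{fermi}. If $\beta\le2$, use $\varpi_p\le p^{-\beta}(1+1/(\alpha\log p))$ for $p>P$. By partial summation the sum in question is
\[ \ll PL^{j-1}+\int_L^\infty e^{-\delta u}\big(u^{j-1}+u^{j-2}/\alpha\big)\dd u. \]
This suffices because $P^{-\delta}/\alpha\sim PL$ and $L+1/\delta\ll1/\alpha$.
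\end{proof}

Let $\|\cdot\|$ denote the distance to the nearest integer, and put
\[ D(\tau)=\sum_p\varpi_p\big(1-\cos(\tau\log p)\big). \]

\begin{lemma}\label{decay}
Let $|t|,|\tau|\le P^{9/10}$. Then
\begin{align}
|\varphi(t,\tau)|&\le\exp(-cP/L)&&(|t|\ge\alpha),\label{d1}\\
|\varphi(t,\tau)|&\le\exp\big(-c(V_1t^2+D(\tau))\big)&&(|t|\le\alpha),\label{d2}\\
D(\tau)&\gg PL\tau^2/(\delta+|\tau|)&&(|\tau|\le1/L),\label{d3}\\
D(\tau)&\gg\frac P{\beta L}\Big(\Big\|\frac{\tau L}{2\pi}\Big\|^2+\min\Big(1,\frac{\tau^2}{\beta^2}\Big)\Big).\label{d4}
\end{align}
\end{lemma}

\begin{proof}
We have $|\varphi|=\prod_p|\varphi_p|$, where $\varphi_p=1-q_p+q_pp^{-\ii\tau}\chi_p$ and $\chi_p=\EE p^{-\ii t\nu_p}$. Here
\[ |\varphi_p|\le1-q_p(1-|\chi_p|),\qquad |\chi_p|^{-2}=1+\frac{\sin^2(\frac12t\log p)}{\sinh^2(\frac12\alpha\log p)}. \]
For $P/2<p\le P$ it follows that $|\varphi_p|\le1-c$ unless $\|t(\log p)/2\pi\|\le\alpha L/20$. There are no such exceptions when $\alpha\le|t|\le1/L$. When $|t|>1/L$, they lie in $O(1+|t|)$ intervals of length $O(L/|t|)$, because $P\alpha\le1$. Their number is then $O(L^2+|t|)=o(P/L)$. This proves \eqref{d1}.

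Now let $|t|\le\alpha$. For $p\le e^{1/\alpha}$ we have $1-|\chi_p|\gg t^2/\alpha^2$, whence $|\varphi|\le\exp(-cV_1t^2)$. We also have $|\varphi_p|^2\le1-2\varpi_p(1-\re p^{-\ii\tau}\chi_p)$. The inequality $1-\cos u\le2(1-\cos(u+u'))+u'^2$ gives
\[ 1-\re p^{-\ii\tau}\chi_p\ge\tfrac12\big(1-\cos(\tau\log p)\big)-\tfrac12t^2\,\EE(\nu_p\log p)^2. \]
So $|\varphi|\le\exp(-\frac12D(\tau)+O(V_1t^2))$ by Lemma \ref{moments}. A suitable weighted geometric mean of the two bounds is \eqref{d2}.

For \eqref{d3}, use the primes with $0<\log(p/P)\le1/(\delta+|\tau|)$. They satisfy $|\tau|\log p\le2$ and $\varpi_p\ge1/(4\rho_p)\gg PL/(p\log p)$. By \eqref{ingham} and \eqref{size}, the sum of $(\log p)/p$ over them is $\gg1/(\delta+|\tau|)$.

For \eqref{d4}, use the primes with $0<u_p\le1$. There are $\asymp P/(\beta L)$ of them, and they have $\varpi_p\gg1$. If $|\tau|\le\beta$, the numbers $\tau\log p$ lie in an interval of length $|\tau|/\beta\le1$ with endpoint $\tau L$. One of its two outer thirds has distance at least $|\tau|/(6\beta)$ from $2\pi\mathbb Z$. By \eqref{ingham} this third accounts for $\gg P/(\beta L)$ primes, and for each of them
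\[ \|\tau(\log p)/2\pi\|\gg\|\tau L/2\pi\|+|\tau|/\beta. \]
If $|\tau|>\beta$, the condition $\|\tau(\log p)/2\pi\|\le\eps$ confines $p$ to $O(|\tau|/\beta)$ intervals of length $O(\eps P/|\tau|)$. By Brun--Titchmarsh these contain $O(\eps P/(\beta L))$ primes. A small fixed $\eps$ now gives $D(\tau)\gg P/(\beta L)$.
\end{proof}

Comparing second-order terms at the origin in \eqref{d2} and \eqref{d3}, we obtain
\begin{equation}\label{nondeg}
\Var(tX+\tau Y)\asymp V_1t^2+V_2\tau^2,\qquad \Delta\asymp V_1V_2,\qquad V_2\gg PL/\delta.
\end{equation}
If $\beta>2$, write $\tau=2\pi h/L+\tau'$ with $h\in\mathbb Z$ and $|\tau'|\le\pi/L$. Then Lemma \ref{moments}, \eqref{size}, \eqref{d2} and \eqref{d4} give
\begin{equation}\label{peaks}
|\varphi(t,\tau)|\le\exp\big(-c(V_1t^2+V_2\tau'^2+Rh^2)\big)\qquad(|t|\le\alpha,\ |\tau|\le\beta).
\end{equation}

\begin{lemma}\label{trunc}
There is a constant $C\ge3$ with the following property. At the cost of an error $O(\alpha\Delta^{-1/2})$, the integral $I^\pm$ may be restricted to $|t|\le\alpha$ and
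\[ |\tau|\le\beta\quad\text{if }\beta>2,\qquad\qquad |\tau|\le\min(1/L,\delta\alpha^{-C})\quad\text{if }\beta\le2. \]
\end{lemma}

\begin{proof}
Since $V_1\ll\alpha^{-3}$ and $q_p\ll p^{-\beta}/\alpha$, we have $\Delta^{-1/2}\gg\alpha^2\min(1,\delta)$. Put $\tau_0=\delta\alpha^{-C}$.

Suppose first that $\delta<\alpha$. We remove the range $|\tau|>\tau_0$ by partial integration. Consider the Euler product $W(s,w)=Z(s,w)/\zeta(w)$ for $\re s=\alpha$ and $|\re w-\beta|\le\alpha/2$. Its factors with $p>e^{1/\alpha}$ are $1+O(p^{-1-\alpha/2})$, so their product has modulus $\asymp1$. For $p\le e^{1/\alpha}$ we have $|p^w(1-p^{-s})|^{-1}\le\rho_p^{-1}+O(1/p)$. The modulus of such a factor is therefore at most $1+O(1/p)$ times its value at $(\alpha,\beta)$. Hence $W(s,w)\ll\alpha^{-O(1)}W(\alpha,\beta)$. By Cauchy's inequality, \eqref{kappa} and the bound $(w-1)\zeta(w)\ll|w|^2$, there is a constant $C_1\ge0$ such that
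\[ \varphi\Upsilon=\frac{\delta y^{\ii\tau}}{\delta+\ii\tau}H(t,\tau),\qquad |H|+|\partial H/\partial\tau|\ll\alpha^{-C_1}(1+|t|+|\tau|)^{-4}. \]
The second equation in \eqref{saddle} gives $\log y\gg1/\delta$. Integrating $y^{\ii\tau}$, we find that $|\tau|>\tau_0$ contributes $O(\delta^2\alpha^{-C_1}/\tau_0)$. This is acceptable with $C=C_1+3$. If $\delta\ge\alpha$, then $\tau_0>1$ and we omit this step.

In what remains, the exterior of the square $|t|,|\tau|\le P^{9/10}$ contributes $O(e^{-r}\min(1,\tau_0))$, by \eqref{ups}. On the part of the square that is to be discarded, \eqref{d1}, \eqref{d2} and \eqref{d4} give $\varphi\ll e^{-r}$. By \eqref{size}, $e^{-r}$ is smaller than any fixed power of $\alpha$, and the lemma follows.
\end{proof}

When $z$ is not large, the variable $Y$ is not approximately normal, and the gamma function appears.

\begin{lemma}\label{gamma}
Suppose that $z\le\alpha^{-1/10}$ and $\EE X\ll\alpha^{-6/5}$. Put $\xi=\exp(\Psi(z)+\alpha\EE Y)$. Then $\Delta=V_1\alpha^{-2}\Psi'(z)(1+O(\alpha^{1/2}))$ and
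\[ I^\pm=\frac{(2\pi)^{3/2}\alpha}{\sqrt{V_1}}\Big(\frac{\xi^ze^{-\xi}}{\Gamma(z)}+O\Big(\frac{\alpha^{1/20}}{\sqrt{\Psi'(z)}}\Big)\Big). \]
\end{lemma}

\begin{proof}
Here $PL\sim1/\alpha$, $L\sim\log(1/\alpha)$ and $V_1\gg\alpha^{-3}L^{-2}$. We study $f=\log Z$ in the region
\[ s=\alpha+\ii t,\quad|t|\le\alpha^{7/5},\qquad \re w>1,\quad|w-1|\le2\alpha^{9/10}. \]
Write $\rho=p^w(1-p^{-s})$, and note that $1-p^{-s}=(1-p^{-\alpha})(1+O(|t|/\alpha))$. For $p\le P^2$ the argument of $\rho$ is $o(1)$, and for $p>P^2$ we have $|\rho|\gg P$. Thus $|1+\rho|\asymp1+|\rho|$. The first three derivatives of $\log(1+1/\rho)$ with respect to $\log\rho$ are therefore $\ll1/(p(1-p^{-\alpha}))$. Also $\partial_s^j\log\rho\ll\alpha^{-j}p^{-\alpha/2}$ for $j=1,2,3$. Summation over $p$ gives
\begin{equation}\label{der}
f_{sss}\ll\alpha^{-4},\qquad f_{sw}\ll\alpha^{-2}L,\qquad f_{ssw}\ll\alpha^{-3}L.
\end{equation}

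Next, $\rho/(1+\rho)^2=1/\rho+O(\min(|\rho|^{-1},|\rho|^{-2}))$. We have $|\rho|\gg\alpha p\log p$ for $p\le P$ and $|\rho|\gg p/P$ for $p>P$. Hence
\[ f_{ww}(\alpha,w)=\sum_p\frac{\log p}pH(\log p)+O(L/\alpha),\qquad\text{where now }\ H(u)=\frac{ue^{(1-w)u}}{1-e^{-\alpha u}}. \]
Here $|H|+|H'|\ll u+1/\alpha$, and $\sum_{\log p\le u}(\log p)/p=u+\mathrm{const}+O((1+u)^{-3})$. So the sum equals $\int_0^\infty H(u)\dd u+O(1/\alpha)$, and
\begin{equation}\label{fww}
f_{ww}(\alpha,w)=\alpha^{-2}\Psi'\big((w-1)/\alpha\big)+O(L/\alpha).
\end{equation}
Since $\Psi'(z)\asymp z^{-1}+z^{-2}$, the formula for $\Delta$ follows from \eqref{der} and \eqref{fww}. We now integrate \eqref{fww} twice, starting from $\beta$, where $f_w(\alpha,\beta)=-\log y-\EE Y$. This yields
\begin{equation}\label{Zgamma}
\frac{y^wZ(\alpha,w)}{y^\beta Z(\alpha,\beta)}=\frac{\Gamma((w-1)/\alpha)}{\Gamma(z)}\,\xi^{(\beta-w)/\alpha}\big(1+O(\alpha^{4/5}L)\big).
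\end{equation}

Put $\tau=\alpha u$ and $u_0=\min(\alpha^{-1/10},z\alpha^{-C})$. In the region left by Lemma \ref{trunc}, the bounds \eqref{d2} and \eqref{d3} give $\varphi\ll\exp(-c\alpha^{-1/10})$ unless $|t|\le\alpha^{7/5}$ and $|u|\le u_0$. We may therefore restrict $I^\pm$ to this box. There, \eqref{ups}, \eqref{der} and \eqref{Zgamma} show that
\[ \varphi\Upsilon=e^{-V_1t^2/2}\,\frac{\Gamma(z+\ii u)}{\Gamma(z)}\,\xi^{-\ii u}\big(1+O(P^{-1/15})\big). \]
The product formula for $\Gamma$ gives
\[ \frac{|\Gamma(z+\ii u)|}{\Gamma(z)}=\prod_{j\ge0}\Big(1+\frac{u^2}{(z+j)^2}\Big)^{-1/2}\le\frac z{|z+\ii u|}\exp\Big(\frac{-cu^2}{1+z+|u|}\Big). \]
The integral of this over $|u|\le u_0$ is $O(L\Psi'(z)^{-1/2})$, so the term $O(P^{-1/15})$ is acceptable.

We also claim that the integral of $\Gamma(z+\ii u)\xi^{-\ii u}/\Gamma(z)$ over $|u|>u_0$ is $O(\alpha\Psi'(z)^{-1/2})$. If $u_0=\alpha^{-1/10}$, this follows from the last display. Otherwise $z<\alpha$, so that $\EE Y=0$ and $|\log\xi|\asymp1/z$. We then write $\Gamma(z+\ii u)=\Gamma(1+z+\ii u)/(z+\ii u)$ and integrate by parts, obtaining $O(z^2/u_0)=O(z\alpha^C)$, as claimed.

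Both integrations may now be extended to $\mathbb R$. Mellin's formula
\[ \int_{\mathbb R}\Gamma(z+\ii u)\xi^{-\ii u}\dd u=2\pi\xi^ze^{-\xi} \]
completes the proof.
\end{proof}

We can now prove Theorem \ref{main}. By \eqref{I}, it suffices to show in case (I) that
\begin{equation}\label{goal}
I^\pm=2\pi\Delta^{-1/2}\big(K(z)+O(P^{-c}+e^{-cR})\big).
\end{equation}
For $z\le\alpha^{-1/10}$ this follows from Lemma \ref{gamma}. Let $z>\alpha^{-1/10}$, so that $K(z)=1+O(P^{-1/10})$ and $V_2\asymp PL/\delta$. By Lemma \ref{trunc} and \eqref{peaks}, we may restrict $I^\pm$ to $|t|\le\alpha$, $|\tau|\le1/L$. The terms $h\ne0$ in \eqref{peaks} produce the error $e^{-cR}$.

Put $\Lambda=L+1/\delta$ and $Q=V_1t^2+V_2\tau^2$. If $\delta\le1/L$, then $V_2/\Lambda^2\asymp PL\delta\asymp z$. Otherwise $V_2/\Lambda^2\gg P/(\beta L)$. Thus
\[ \min(N_0,V_2/\Lambda^2)\gg P^{1/10}. \]
In particular $PL\gg\sqrt{V_2}$, and \eqref{d2} and \eqref{d3} give $\varphi\ll\exp(-c\sqrt Q)$. The range $Q>P^{1/100}$ therefore contributes $O(P^{-1}\Delta^{-1/2})$.

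For $Q\le P^{1/100}$ we have $|t|/\alpha+|\tau|\Lambda\ll P^{-1/30}$. By Lemma \ref{moments}, the third absolute central moments of the independent summands of $tX+\tau Y$ have sum
\[ \ll N_0|t/\alpha|^3+V_2\Lambda|\tau|^3\ll Q^{3/2}P^{-1/20}\ll P^{-1/30}. \]
Taylor expansion of each factor of $\varphi$, as in Lyapunov's central limit theorem, now gives
\[ \varphi\Upsilon=\exp\big(-\tfrac12\Var(tX+\tau Y)\big)\big(1+O(P^{-1/30})\big). \]
On integrating and using \eqref{nondeg}, we obtain \eqref{goal}. \qed

\section{Proof of Theorem \ref{gumbel}}

Take $\alpha=\sigma_v$. The sum $\sum_pq_p\log p$ decreases continuously in $\beta$, and tends to infinity as $\beta\to1$. If $\EE Y\ge0$ at $\beta=1+\alpha$, we choose this value of $\beta$. Otherwise we choose $\beta\in(1,1+\alpha)$ with $\EE Y=0$. We are then in case (II), with $z\le1$ and $\EE Y\ge0$.

The estimates \eqref{der} and \eqref{Zgamma} did not use the hypothesis on $\EE X$. As $w\to1$, the function $Z(s,w)/\zeta(w)$ tends to $\mathscr G(s)$, locally uniformly in $s$. Integrating \eqref{der} over $1<w\le\beta$, we find that
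\[ \EE X=g'(\alpha)-f_s(\alpha,\beta)\ll L/\alpha,\qquad V_1=g''(\alpha)+O(L/\alpha^2)\sim g''(\alpha). \]
So Lemma \ref{gamma} applies. Letting $w\to1$ in \eqref{Zgamma} gives
\[ y^\beta Z(\alpha,\beta)\,\alpha\xi^z/\Gamma(z)\sim y\mathscr G(\alpha). \]
For $z\le1$ we have $\Gamma(z)\asymp\sqrt{\Psi'(z)}$ and $\xi^{-z}\le e^{-z\Psi(z)}\ll1$. Also $b\to1$. Hence \eqref{I} and \eqref{RT} yield
\begin{equation}\label{pre}
S_\tht(x)=\big(e^{-\xi}+o(1)\big)\,yF(v)\sigma_v/a.
\end{equation}

We next evaluate $\xi$. For $p>P$ we have $q_p=1/\rho_p+O(P^2/p^2)$. By Mertens' theorem and partial summation,
\[ \alpha\sum_pq_p\log p=\int_{\alpha L}^\infty\frac{e^{-zu}}{1-e^{-u}}\dd u+O(\alpha P)=-\Psi(z)-\log(\alpha L)-\gamma+o(1). \]
The last step uses $\alpha P\sim1/L$ and Gauss's formula
\[ \Psi(z)=\int_0^\infty\Big(\frac{e^{-u}}u-\frac{e^{-zu}}{1-e^{-u}}\Big)\dd u. \]
Thus $\xi\sim e^{-\gamma}y^{-\alpha}/(\alpha L)$. By \eqref{RT} this says that $\xi\sim\Xi$, so $e^{-\xi}=e^{-\Xi}+o(1)$.

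Finally, $\tht\le a\le\tht+\alpha$. If $\Xi>v^{1/4}$, then $e^{-\Xi}=o(1)$ and the theorem follows from \eqref{pre}. Otherwise $\alpha\log y\gg\log v$, whence $\alpha/\tht=\alpha+\alpha v/\log y\to0$. Then $a\sim\tht$, and the theorem follows again. \qed

\section{Proof of Theorem \ref{theta}}

We are in case (I). Since $P\ll\log y\ll(\log\log x)^3$ and $\alpha\ll v^{-1/2}$, we have $\beta>2$. By \eqref{saddle}, $1/\alpha\ll v\ll(\log y)/\alpha$. Hence $\beta L\sim\log\log x$, and both $\beta$ and $z$ tend to infinity. Now \eqref{fermi} and \eqref{BT} give $\log y\sim P$ and $\omega^*\sim P/L$. In particular $P/(\beta L)^3\sim R$.

Put $Y'=(\beta L)^{-1}\sum_p(\epsilon_p-q_p)u_p$. Then $Y/L=\sum_p\epsilon_p-\omega^*+Y'$. As $\sum_p\epsilon_p$ is an integer, we have for $h\in\mathbb Z$
\begin{equation}\label{shift}
\varphi(t,2\pi h/L+\tau')=e^{2\pi\ii h\omega^*}\,\EE\exp(-\ii tX-\ii\tau'Y-2\pi\ii hY').
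\end{equation}
For bounded $u_p$ we have $\rho_p\sim e^{u_p}$. We use \eqref{ingham} for these primes and \eqref{BT} for the others, and obtain
\[ \sum_p\varpi_pu_p^j=\frac P{\beta L}\Big(\int_{\mathbb R}\frac{u^je^u}{(1+e^u)^2}\dd u+o(1)\Big)\qquad(j=1,2). \]
The integral is $0$ for $j=1$ and $\pi^2/3$ for $j=2$. It follows that $\Var Y'\sim\pi^2R/3$ and, with \eqref{BT}, that
\[ \Cov(Y,Y')=o\Big(\frac P{\beta^2L}\Big)=o(\sqrt{V_2}),\qquad \Cov(X,Y')\ll\frac P{\alpha(\beta L)^2}=o(\sqrt{V_1}). \]
The third absolute moments of the summands of $Y'$ have sum $O(P/(\beta L)^4)=o(1)$. Suppose that $h$ is fixed and that $V_1t^2+V_2\tau'^2$ is bounded. The Taylor expansion used at the end of Section 2 then shows that \eqref{shift} equals
\[ e^{2\pi\ii h\omega^*}\exp\big(-\tfrac12\Var(tX+\tau'Y)-\tfrac23\pi^4Rh^2\big)+o(1). \]
At these points $\Upsilon\to1$, by \eqref{ups}. We apply Lemma \ref{trunc} and then dominated convergence in the variables $t\sqrt{V_1}$, $\tau'\sqrt{V_2}$ and $h$, with the majorant \eqref{peaks}. The result is
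\[ I^\pm=2\pi\Delta^{-1/2}\Big(\sum_{h\in\mathbb Z}e^{-2\pi^4Rh^2/3}e^{2\pi\ii h\omega^*}+o(1)\Big), \]
and the theorem follows from \eqref{I}. \qed

\section{Proof of Theorem \ref{ends}}

In part (a) we may assume that $y\ge2$. Write $\ell=\log x$, so that $\log y\le\ell^{1/4}$ and $\tht\log y\le\ell^{-1/2}$. For square-free $d$ put
\[ Q_d(u)=\#\{n\le e^u\colon k(n)=d\},\qquad U_d(u)=\frac{u^{\omega(d)}}{\omega(d)!\,\prod_{p\mid d}\log p}. \]
The classical comparison of the lattice points in a simplex with its volume gives $U_d(u-\log d)\le Q_d(u)\le U_d(u)$ for $u\ge\log d$.

For $1<d\le y$ let $\ell_d=\tht^{-1}\log d$ and $m_d=U_d(\ell)-U_d(\ell_d)$. The sum in the theorem is $M=\sum m_d$, and
\begin{equation}\label{md}
m_d\gg U_d(\ell)\min\Big(1,\frac{\omega(d)\log(y/d)}{\log y}\Big).
\end{equation}
Let $p$ be the least prime factor of $d$. Summing first over the exponent of $p$, we get
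\begin{equation}\label{Qd}
Q_d(u)=\frac1{\log p}\int_0^uQ_{d/p}(u')\dd u'-\sum_{\substack{n\le e^u\\k(n)=d/p}}\Big\{\frac{u-\log n}{\log p}\Big\}.
\end{equation}
For $u\ge\ell_d$ we have $Q_{d/p}(u)=(1+O(\tht\log y))U_{d/p}(u)$. Also $U_{d/p}=U_d'\log p$. The contribution of the kernel $d$ to $S_\tht(x)$ is therefore
\begin{equation}\label{kernel}
Q_d(\ell)-Q_d(\ell_d-0)=(1+o(1))m_d+O(E_d),
\end{equation}
where $E_d=U_d'(\ell)\log p\le\tht U_d(\ell)$. To sum the errors, put $\eps_0=\ell^{-1/3}$ and divide the $d$ into three classes.

The first class consists of the $d\le ye^{-\eps_0}$. For these, \eqref{md} gives $E_d\ll m_d\tht(\log y)/\eps_0=o(m_d)$.

The second class consists of the $d=d'p'$ with a prime $p'>C'\log y$, where $C'$ is a large constant. Since $y/d'>C'\log y$, Chebyshev's estimates give
\[ \sum_{p'\le y/d'}\frac1{\log p'}\ll\sum_{\substack{p''\le y/(2d')\\p''\nmid d'}}\frac1{\log p''}. \]
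By \eqref{md}, the sum of $E_d$ over this class is therefore
\[ \ll\tht\sum_{1<d\le y/2}\mu(d)^2\omega(d)U_d(\ell)\ll\tht(\log y)M=o(M). \]

The remaining $d$ lie in $(ye^{-\eps_0},y]$ and have no prime factor above $C'\log y$. Of two distinct primes below this bound, the larger exceeds $e^{\eps_0}$ times the smaller. So the quotients $d/p'$, with $d$ in the third class and $p'\mid d$, are all distinct. In particular at most one such $d$ is prime, and it has $E_d=1$. For composite $d$, the primes $p'\mid d$ with $2\omega(d)\log p'\ge\log d$ account for at least half of $\log d$. Hence \eqref{md} gives
\[ \sum_{p'\mid d}m_{d/p'}\gg U_d'(\ell)\log y\ge E_d\,\frac{\log y}{\log(C'\log y)}. \]
The sum of $E_d$ over these $d$ is thus $O(M\log(C'\log y)/\log y)$. This proves (a) when $y\to\infty$.

By passing to subsequences, it remains to consider bounded $y$. For composite $d$ and a prime $p'\mid d/p$, the ratio $\log p'/\log p$ is irrational. We sum first over the exponent of $p'$ and apply Weyl's equidistribution theorem. This shows that the sum in \eqref{Qd} is $(\frac12+o(1))U_{d/p}(u)$ as $u\to\infty$. In the third class $\ell_d\sim\ell$, so for composite $d$ the term $O(E_d)$ in \eqref{kernel} improves to $o(E_d)$. This completes the proof of (a).

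For (b) we follow \cite[Section 2]{BR}. Every $n$ is uniquely of the form $dmk(m)$ with $dk(m)$ square-free. It is counted by $S_\tht(x)$ if and only if $dk(m)\le\min(m^{\tht/(1-\tht)},x/m)$. For square-free $k$, $u>0$ and $0<\eps\le\frac12$,
\[ \sum_{d\le u}\mu(dk)^2=\frac{6ku}{\pi^2\psi(k)}+O_\eps(k^\eps u^{1/2+\eps}). \]
This follows from \cite[(10.1)]{RT} when $u\ge1$, and is trivial otherwise. Hence
\[ S_\tht(x)-M_1(x)\ll x^{1/2+\eps}\sum_{m\ge1}m^{-1/2-\eps}k(m)^{-1/2}\ll x^{1/2+\eps}. \]
The term of \eqref{M1} in which $m$ is the power of $2$ in $(x/y,2x/y]$ shows that $M_1(x)\gg y$. \qed

\section{Proof of Theorem \ref{power}}

Implied constants may now depend on $\tht$, $J$ and $\eps$, and we assume that $0<\eps<\lambda/2$. We need the mean value estimate
\begin{equation}\label{mean}
\int_{-U}^U|\zeta(\sigma+\ii t)|^{2/(1-\sigma)}\dd t\ll_{\sigma} U^{1+\eps}\qquad(\tfrac12<\sigma<1,\ U\ge1),
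\end{equation}
which is contained in \cite[Theorem 8.4]{Iv}.

Let $m\ge1$ be an integer, $\re s\ge1/m$ and $\re w\ge\frac12+\eps$. The Euler factor of $Z$ at $p$ is $1+\sum_{0\le i<m}p^{-w-is}+O_m(p^{-3/2})$. Hence
\begin{equation}\label{cont}
Z(s,w)=H_m(s,w)\prod_{i=0}^{m-1}\zeta(w+is),
\end{equation}
where $H_m$ is holomorphic and bounded in this region. As a function of $w$, therefore, $Z$ has at most simple poles at the points $w=1-(j-1)s$. Comparison of Euler products shows that the residues are $G_j(s)$. The convexity bound for $\zeta$ gives $G_j(\sigma+\ii t)\ll(1+|t|)^{j^2\sigma/2}$, locally uniformly in $0<\sigma\le1/(2j)$. This justifies the remarks after \eqref{Mj}.

We use \eqref{perron} with $r=J+1$, $x^3\le T\le x^6$ and $\re s=\lambda$. Move the inner line of integration to $\re w=1-J\lambda+\eps$. This abscissa is at least $\frac12+\eps$ and exceeds $\lambda$, so $\re A$ and $\re B$ stay positive. The poles crossed are those with $1\le j\le J$. Thus
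\[ S^\pm=\sum_{j=1}^JM_j^\pm+E^\pm,\qquad
M_j^\pm=\frac1{2\pi\ii}\int_{\lambda+\ii\mathbb R}G_j(s)x^{A_j}\frac{\kappa(\pm A_j)\kappa(\pm B_j)}{A_jB_j}\dd s, \]
where $A_j=\tht+(1-j\tht)s$, $B_j=1-js$, and $E^\pm$ is the double integral on the new lines.

On these lines $|e^{sv}y^w|=x^{\tht-\eta+\tht\eps}$, and the factors of \eqref{cont} with $i\ge J$ are bounded. Since $w+(j-1)s=jA+(1-j\tht)B$, we have
\[ Z(s,w)\ll\prod_{j=1}^J\big|\zeta\big(jA+(1-j\tht)B\big)\big|. \]
The $j$-th argument has real part $1-(J+1-j)\lambda+\eps$. Put $r_j=2/((J+1-j)\lambda)$, and consider a box $|\im A|\le U_1$, $|\im B|\le U_2$ with $U_1,U_2\ge1$. By \eqref{mean}, the $r_j$-th power of the $j$-th factor has mean value $O((U_1U_2)^\eps)$ on the box. To see this, integrate first along the longer side, or with respect to $A$ if $j\tht=1$. Now
\[ \sum_{j=1}^J\frac1{r_j}=\frac{\lambda J(J+1)}4\le1, \]
so by H\"older's inequality $|Z|$ also has mean value $O((U_1U_2)^\eps)$. A dyadic dissection and \eqref{kappa} give
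\[ E^\pm\ll x^{\tht-\eta+\eps}T^{2\eps}\ll x^{\tht-\eta+13\eps}. \]

If $j\tht\ne1$, move the line in $M_j^\pm$ to $\re s=1/(2J^2)$. There $|x^{A_j}|\le x$ and $G_j(s)/(A_jB_j)\ll|s|^{-7/4}$. By \eqref{kappa}, $\kappa(\pm A_j)\kappa(\pm B_j)=1+O((|s|/T)^{1/2})$. Hence $M_j(x)\ll x$ and $M_j^\pm=M_j(x)+O(1)$. As $\eps$ is arbitrary, this proves the theorem unless $1/\tht$ is an integer.

Now let $\tht=1/l$ with $l\in\mathbb N$. We use only $S^+$. If $n\le x$ and $k(n)>n^\tht$, then $k(n)^l\ge n+1$, so $\log(k(n)/n^\tht)>r/T$ for large $x$. Such $n$ do not contribute to $S^+$, and neither do the $n>xe^{r/T}$. Therefore $S^+=S_\tht(x)+O(1)$. Further,
\[ M_l^+=\kappa(\tht)C(T)x^\tht,\qquad C(T)=\frac l{2\pi\ii}\int_{\lambda+\ii\mathbb R}G_l(s)\frac{\kappa(1-ls)}{1-ls}\dd s, \]
and $C(T)$ does not involve $x$. The estimates already obtained show that $C(T)x^\tht\ll x$, so we may replace $\kappa(\tht)=1+O(1/T)$ by $1$. Take $\eps$ so small that $\eta'=\eta-13\eps$ is positive. Then
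\[ x^{-\tht}\Big(S_\tht(x)-\sum_{j\le J,\ j\ne l}M_j(x)\Big)=C(T)+O(x^{-\eta'})\qquad(x^3\le T\le x^6). \]
The left hand side does not depend on $T$, so $C(T)-C(x^3)\ll x^{-\eta'}$ in this range. Applying this with $x,x^2,x^4,\dots$, we see that $C(T)$ tends to a limit $C_l$, and that $C(x^3)=C_l+O(x^{-\eta'})$. The limit is independent of $J$, because \eqref{Mj} gives $M_j(x)=o(x^\tht)$ for $j>l$. \qed

\section{Proof of Theorem \ref{short}}

Let $\sigma=\sigma_v$. We saw in Section 3 that $g''(\sigma)\sim V_1\ll\sigma^{-3}$. So \eqref{RT} and \eqref{BR} give
\begin{equation}\label{low}
ye^{\sigma v}\mathscr G(\sigma)\ll S_\tht(x)(\log x)^{O(1)},
\end{equation}
and in particular $x^\tht=o(S_\tht(x))$. Apply Theorem \ref{power} at $x$ and at $x+h$. The error terms, and a possible term $C_lx^\tht$, contribute $o(hS_\tht(x)/x)$ to the difference.

Let $j\ge2$ with $j\tht\ne1$, and put $s=\sigma+\ii t$. For $p>e^{1/\sigma}$, the factor at $p$ in the definition of $G_j(s)$ is $1+O(p^{-1-\sigma})$. For smaller $p$ its modulus is at most
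\[ \Big(1+\frac1{(p+1)(p^\sigma-1)}\Big)\big(1+O(1/p)\big). \]
The product over $p$ is therefore $\ll\sigma^{-O(1)}\mathscr G(\sigma)$. Richert \cite{Ri} proved that $\zeta(1-u+\ii t)\ll|t|^{100u^{3/2}}\log|t|$ for $0\le u\le\frac12$ and $|t|\ge2$. It follows that
\[ G_j(s)\ll\sigma^{-O(1)}\mathscr G(\sigma)(2+|t|)^{O(\sigma^{3/2})}. \]
We also have
\[ (x+h)^{A_j}-x^{A_j}\ll y^{1-\sigma}e^{\sigma v}\min\big(1,(1+|t|)h/x\big). \]
Inserting both bounds in \eqref{Mj} and using \eqref{low}, we obtain
\[ M_j(x+h)-M_j(x)\ll\frac hxS_\tht(x)\,x^{-\tht\sigma+O(\sigma^{3/2})}(\log x)^{O(1)}=o\Big(\frac hxS_\tht(x)\Big). \]

It remains to consider $M_1$, which is concave by \eqref{M1}. For fixed $0<u<1$ and $h\le ux$,
\[ \frac{M_1(x+ux)-M_1(x)}{ux}\le\frac{M_1(x+h)-M_1(x)}h\le\frac{M_1(x)-M_1(x-ux)}{ux}. \]
By \cite[Section 2 and Theorem 2]{BR}, we have $M_1(x)\sim S_\tht(x)$ and $S_\tht(x\pm ux)\sim(1\pm u)^\tht S_\tht(x)$. Letting $x\to\infty$ and then $u\to0$, we find that the middle quotient is asymptotic to $\tht S_\tht(x)/x$. \qed

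\end{document}
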